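\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title[The Mostowski number]{The Mostowski number of real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

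\begin{abstract}
By a theorem of Mostowski, two disjoint closed semialgebraic sets are
separated by the sign of a function $\sum_{i=1}^m P_i\sqrt{Q_i}$, where the
$P_i$ and $Q_i$ are polynomials and $Q_i>0$. The Mostowski number $m(d)$ of
Br\"ocker and Stengle is the least $m$ which always suffices in dimension
$d$. We determine it over $\R$: it equals $2^{d-1}$.

We also show that $d-1$ square roots are always enough, and that fewer do
not suffice, even if they may be nested. No smoothness or compactness is
assumed.
\end{abstract}
\maketitle
\tableofcontents

Let $A$ and $B$ be disjoint closed semialgebraic subsets of a real algebraic
set $V$. A function \emph{separates} them if it is positive on $A$ and
negative on $B$. When $A$ and $B$ are compact, the Weierstrass approximation
theorem provides a separating polynomial. Mostowski \cite{Mo} found that
this fails in general, and that the failure is repaired by square roots of
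positive functions. In the usual form of his theorem (see
\cite[\S2.7]{BCR}), there is a separating function
\[
f=P_1\sqrt{Q_1}+\dots+P_m\sqrt{Q_m},
\]
where the $P_i$ and $Q_i$ are polynomials and the $Q_i$ are strictly
positive. This is a basic tool in the theory of Nash functions. It also
enters into Mah\'e's proof \cite{Ma} that signatures of quadratic forms
distinguish the connected components of $V$.

In Mostowski's construction the number of terms grows with the description
of $A$ and $B$. Br\"ocker and Stengle \cite{BS} proved that it can be
bounded in terms of $d=\dim V$ alone, and that the bound must grow with $d$.
The best bound is the \emph{Mostowski number} $m(d)$. The pairs for which a
single term suffices, that is, the pairs separated by a polynomial, are well
understood through the work of Br\"ocker \cite{Br} and of Acquistapace,
Andradas and Broglia \cite{AAB}; the book \cite{ABR} gives an account of
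this circle of ideas. As far as we know, the value of $m(d)$ had not been
determined.

We prove that
\[
m(d)=2^{d-1}\qquad\text{for all } d\ge1.
\]
More precisely, $A$ and $B$ are always separated by an element of a ring
$\R[V][\sqrt{Q_1},\dots,\sqrt{Q_{d-1}}]$ (Theorem \ref{upper}). Neither the
number $d-1$ of square roots nor the resulting number $2^{d-1}$ of terms can
be lowered, already for $V=\R^d$ (Theorems \ref{terms} and \ref{roots}).

The main step is the upper bound. We show that the square roots in
Mostowski's construction are only needed up to bounded factors. Taking
logarithms turns the problem into one about a polyhedral fan of dimension
$d$. Its rays can be coloured with $d$ colours, and one square root for each
colour is enough. Passing to products of an even number of these roots saves
one more. This creates an ambiguity at only finitely many limit points, and
we remove it by hand.

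Several ingredients are classical. The lower bounds follow the method,
familiar from \cite{Br,BS,ABR}, of testing separation on the orderings
attached to a valuation at infinity. The logarithmic limit set is due to
Bergman \cite{Be}, and colouring a barycentric subdivision by dimension is a
standard device. Patching by means of \L ojasiewicz's inequality and
polynomial approximation is the usual technique for separating compact sets
(cf.\ \cite{Br,AAB}).

Our lower bounds are valid over every real closed field. The upper bound
uses Weierstrass approximation, and we claim it only over $\R$.

\medskip
The paper is arranged as follows. Section \ref{sec:number} contains the
definitions, the main theorem and some examples. In Section \ref{sec:lower}
we prove the two lower bounds.

In Section \ref{sec:fan} we attach a coloured fan to a finite family of
polynomials on a semialgebraic set. We use it in Section \ref{sec:d} to
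separate with $d$ square roots, and in Section \ref{sec:d-1} to separate
with $d-1$.

Appendix \ref{app} proves a separation lemma in $\R^3$, which is independent
of the rest of the paper and is needed in the last step.

\begin{notation}
For nonnegative functions $f,g$ on a set, $f\lesssim g$ means that $f\le Cg$
for some constant $C$, and $f\asymp g$ means that $f\lesssim g\lesssim f$.
Square roots are always the positive ones. If $q=(q_1,\dots,q_s)$ and
$a\in\Q^s$, we write $q^a$ for $\prod q_k^{a_k}$. Throughout, $d\ge1$.
\end{notation}

\section{The Mostowski number}\label{sec:number}

Let $V\subset\R^n$ be a real algebraic set. By a \emph{tower of length $r$}
on $V$ we mean a chain $K_0\subset\dots\subset K_r$ of rings of functions on
$V$, where $K_0$ is the ring of polynomial functions and
$K_j=K_{j-1}[\sqrt{Q_j}]$ for some strictly positive $Q_j\in K_{j-1}$.

\begin{definition}
Consider all pairs $A,B$ of disjoint closed semialgebraic subsets of real
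algebraic sets $V$ of dimension at most $d$.

The \emph{Mostowski number} $m(d)$ is the least $m$ such that every such
pair is separated by a function $\sum_{i=1}^mP_i\sqrt{Q_i}$, with $P_i,Q_i$
polynomials and $Q_i>0$ on $V$. A polynomial summand ($Q_i=1$) counts as a
term.

We write $r(d)$ for the least $r$ such that every such pair is separated by
an element of $K_r$, for some tower of length $r$ on $V$.
\end{definition}

\begin{theorem}\label{main}
For every $d\ge1$ we have
\[
m(d)=2^{d-1}\qquad\text{and}\qquad r(d)=d-1.
\]
\end{theorem}

The upper bounds come from the next statement, whose proof occupies Sections
\ref{sec:fan}--\ref{sec:d-1}.

\begin{theorem}\label{upper}
Let $A$ and $B$ be disjoint closed semialgebraic subsets of $\R^n$, of
dimension at most $d$. There are polynomials $Q_1,\dots,Q_{d-1}$, each equal
to $1$ plus a sum of squares of polynomials, and polynomials $P_I$, such that
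\[
\sum_{I\subset\{1,\dots,d-1\}}P_I\,\sqrt{\prod\nolimits_{i\in I}Q_i}
\]
is positive on $A$ and negative on $B$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{upper} gives $m(d)\le2^{d-1}$ and $r(d)\le d-1$. The opposite
inequalities are Theorems \ref{terms} and \ref{roots} below.
\end{proof}

\begin{examples}
(a) For $d=1$ we recover the known fact that disjoint closed semialgebraic
subsets of a curve are separated by a polynomial.

(b) On a surface, a function $P_0+P_1\sqrt Q$ always suffices. For instance,
let $A\subset\R^2$ be the quadrant $x,y\ge1$, and let $B$ be the union of
the other three components of $\{|x|\ge1,\ |y|\ge1\}$. No polynomial
separates them, by Theorem \ref{roots}, but
\[
(x+y)\bigl(xy+\sqrt{1+x^2y^2}\bigr)-1
\]
does. This is clear where $xy>0$. Where $xy<0$, we have $|x+y|\le|xy|$,
while the second factor lies between $0$ and $1/(2|xy|)$. As this example
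shows, a lower bound has to allow for cancellation between the terms.
\end{examples}

\section{Lower bounds}\label{sec:lower}

In this section we exhibit pairs in $\R^d$ for which Theorem \ref{upper} is
sharp. We evaluate a separating function at points whose coordinates are
power series. By the Tarski--Seidenberg principle, semialgebraic identities
and inequalities over $\R$ remain true over any real closed extension
\cite[Ch.~5]{BCR}.

Order $\Q^e$ lexicographically. For a field $k$ and a subgroup
$\Gamma\subset\Q^e$, let $k((\Gamma))$ be the field of series
$\sum c_\gamma y^\gamma$ with well ordered support in $\Gamma$. The
\emph{valuation} of a nonzero series is its least exponent. If $k$ is real
closed then so is $k((\Q^e))$, and a series has the sign of its leading
coefficient. A homomorphism $\sigma:\Gamma\to\{\pm1\}$ defines an
automorphism of $k((\Gamma))$,
\[
g=\sum c_\gamma y^\gamma\ \longmapsto\
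g^\sigma=\sum\sigma(\gamma)c_\gamma y^\gamma .
\]

We identify $E=\{\pm1\}^e$ with $\operatorname{Hom}(\Z^e,\{\pm1\})$. We
embed $k[x_1,\dots,x_e]$ in $k((\Z^e))$ by sending $x_i$ to $y^{-\delta_i}$,
where $\delta_i$ is the $i$-th basis vector. Thus $x_i$ is positive and
infinitely large. At the point
\[
\xi_\sigma=(\sigma_1x_1,\dots,\sigma_ex_e),\qquad \sigma\in E,
\]
a polynomial $P$ takes the value $P^\sigma$.

For the first bound, take $e=d-1$ and let $\chi_1,\dots,\chi_N$ be the
$N=2^{d-1}$ characters of $E$. Consider the pairwise disjoint closed sets
\[
C_{j,\sigma}=\{(x,z)\in\R^{e}\times\R:\ \sigma_ix_i\ge1\text{ for all }i,\quad
2j\le z\le2j+1\}.
\]

\begin{theorem}\label{terms}
Let $A$ be the union of the $C_{j,\sigma}$ with $\chi_j(\sigma)=1$, and $B$
the union of the others. If $f=\sum_{i=1}^mP_i\sqrt{Q_i}$ separates $A$ and
$B$, where $P_i,Q_i$ are polynomials and $Q_i>0$ on $A\cup B$, then
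$m\ge2^{d-1}$.
\end{theorem}

\begin{proof}
Put $k=\R(z)$, and let $k_j$ be the real closure of $k$ at an ordering with
$2j<z<2j+1$. Over $k_j((\Q^e))$, the point $(\xi_\sigma,z)$ lies in
$C_{j,\sigma}$.

In $k((\Z^e))$ write $Q_i=u_iy^{w_i}(1+\eps_i)$, where $u_i\in k^\times$ and
$\eps_i$ has only positive exponents. Since $Q_i^\sigma$ is positive in
$k_j((\Q^e))$ for all $\sigma$ and $j$, we have $w_i=2v_i$ with
$v_i\in\Z^e$, and $u_i$ has a positive square root $\alpha_{ij}$ in $k_j$.
Using the binomial series, set
\[
g_i=P_i\,y^{v_i}(1+\eps_i)^{1/2}\in k((\Z^e)).
\]
The value of $P_i\sqrt{Q_i}$ at our point is
$\alpha_{ij}\,\sigma(v_i)\,g_i^\sigma$.

For a character $\chi$ of $E$, let $I_\chi$ be the set of $i$ such that
$\sigma(v_i)=\chi(\sigma)$ for all $\sigma$. These sets partition
$\{1,\dots,m\}$, and in $k_j((\Q^e))$ we have
\begin{equation}\label{eq:value}
f(\xi_\sigma,z)=\sum_\chi\chi(\sigma)f_{j,\chi}^{\,\sigma},
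\qquad\text{where}\quad f_{j,\chi}=\sum_{i\in I_\chi}\alpha_{ij}g_i .
\end{equation}
Let $W_\chi$ be the set of valuations of nonzero elements of the $k$-span of
the $g_i$, $i\in I_\chi$. By Gaussian elimination this span has a basis
whose members have distinct valuations. Hence $|W_\chi|\le|I_\chi|$, and
every nonzero $k_j$-linear combination of these $g_i$ also has its valuation
in $W_\chi$. Note that $W_\chi$ does not depend on $j$.

Now fix $j$. The $f_{j,\chi}$ are not all zero. Let $\gamma$ be the least of
their valuations, and let $c_\chi\in k_j$ be the coefficient of $y^\gamma$
in $f_{j,\chi}$. The series $\chi_j(\sigma)f(\xi_\sigma,z)$ is positive and
has no exponent below $\gamma$. By \eqref{eq:value}, its coefficient of
$y^\gamma$ is
\[
\lambda(\sigma)=\chi_j(\sigma)\sigma(\gamma)\sum_\chi c_\chi\chi(\sigma)\ \ge0 .
\]
Since characters are linearly independent, $\lambda$ is not identically
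zero, so $\sum_\sigma\lambda(\sigma)>0$. By orthogonality this sum is
$Nc_\chi$, where $\chi$ is the character
$\sigma\mapsto\chi_j(\sigma)\sigma(\gamma)$. For this $\chi$ we thus have
$c_\chi\ne0$, and so $\gamma\in W_\chi$.

We have shown that each of the $N$ characters $\chi_j$ has the form
$\sigma\mapsto\chi(\sigma)\sigma(\gamma)$ for some $\chi$ and some
$\gamma\in W_\chi$. Therefore $N\le\sum_\chi|W_\chi|\le m$.
\end{proof}

The second bound allows nested roots. Here we take $e=d$ and $k=\R$.

\begin{theorem}\label{roots}
Let $A=\{x\in\R^d: x_i\ge1\text{ for all }i\}$, and let $B$ be the
complement of $A$ in $\{x\in\R^d:|x_i|\ge1\text{ for all }i\}$. If
$K_0\subset\dots\subset K_r$ is a tower on $\R^d$ and some $f\in K_r$
separates $A$ and $B$, then $r\ge d-1$.
\end{theorem}

\begin{proof}
We construct by induction on $j$ a group $\Gamma_j$ between $\Z^d$ and
$\Q^d$, a subgroup $H_j\subset E$ of index at most $2^j$, and an extension
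of each $\sigma\in H_j$ to a homomorphism $\Gamma_j\to\{\pm1\}$, depending
multiplicatively on $\sigma$, such that
\[
g(\xi_1)\in\R((\Gamma_j))\quad\text{and}\quad g(\xi_\sigma)=g(\xi_1)^\sigma
\qquad(g\in K_j,\ \sigma\in H_j).
\]
We start with $\Gamma_0=\Z^d$ and $H_0=E$.

Write $Q_j(\xi_1)=cy^w(1+\eps)$ in $\R((\Gamma_{j-1}))$, where $c>0$ and
$\eps$ has only positive exponents. For $\sigma\in H_{j-1}$, the positivity
of $Q_j(\xi_\sigma)$ gives $\sigma(w)=1$, and
\[
\sqrt{Q_j(\xi_\sigma)}=\sqrt c\;y^{w/2}\bigl((1+\eps)^{1/2}\bigr)^\sigma .
\]
So it suffices to arrange that $w/2\in\Gamma_j$ and $\sigma(w/2)=1$ for
$\sigma\in H_j$. If $w/2\in\Gamma_{j-1}$, we keep $\Gamma_j=\Gamma_{j-1}$
and let $H_j\subset H_{j-1}$ be defined by $\sigma(w/2)=1$. Otherwise we
keep $H_j=H_{j-1}$, put $\Gamma_j=\Gamma_{j-1}+\Z\,w/2$, and extend $\sigma$
by $\sigma(w/2)=1$. This is possible because $\sigma(w)=1$.

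Let $\gamma$ be the valuation of $f(\xi_1)>0$. For $\sigma\in H_r$, the sign
of $f(\xi_\sigma)$ is $\sigma(\gamma)$. This character of $H_r$ equals $-1$
at every $\sigma\ne1$, so $2^{d-r}\le|H_r|\le2$.
\end{proof}

\section{A coloured fan}\label{sec:fan}

The goal of this section is Proposition \ref{fan}, which describes the
relative sizes of finitely many polynomials on a set of dimension $d$.

Let $X\subset\R^n$ be a nonempty semialgebraic set of dimension at most $d$.
Let $p_1,\dots,p_s$ be polynomials, with $s\ge d$, and put
\[
q_k=1+p_k^2,\qquad \ell=(\log q_1,\dots,\log q_s):X\to\R^s .
\]
Thus $q^a=\exp\langle a,\ell\rangle$. The dimension of $X$ is used only
through the following fact: any $d+1$ semialgebraic functions on $X$ satisfy
a nonzero polynomial relation. Indeed, their joint image in $\R^{d+1}$ has
dimension at most $d$, and so does its Zariski closure \cite[\S2.8]{BCR}.

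Our first lemma is an elementary form of Bergman's result \cite{Be}.

\begin{lemma}\label{amoeba}
There is a finite set $\cL$ of rational $d$-dimensional subspaces of $\R^s$,
and a constant $D$, such that every point of $\ell(X)$ is within distance
$D$ of a member of $\cL$.
\end{lemma}

\begin{proof}
For each set $J$ of $d+1$ indices, choose a nonzero relation $\sum c_bq^b=0$
on $X$ involving only the $q_k$ with $k\in J$. At any $x\in X$, the largest
monomial $q^b$ in it is at most a fixed multiple of another one, $q^{b'}$.
So the linear form $\langle b-b',\cdot\rangle$ is bounded at $\ell(x)$, by a
constant independent of $x$.

Choose one such form for each $J$, and let $L$ be their common kernel. Only
finitely many systems of forms occur, so the distance from $\ell(x)$ to $L$
is bounded independently of $x$. Any $d+1$ coordinates are linearly
dependent on $L$, so $\dim L\le d$. Finally, enlarge each $L$ to a rational
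subspace of dimension $d$.
\end{proof}

For a cone or subspace $c\subset\R^s$, let $c^\perp$ be the group of
$a\in\Z^s$ which vanish on $c$. We say that a linear form \emph{does not
change sign} on $c$ if it is $\ge0$ on all of $c$ or $\le0$ on all of $c$.

\begin{proposition}\label{fan}
There are a finite set $\cC$ of $d$-dimensional cones in $\R^s$, nonnegative
Lipschitz functions $\psi_1,\dots,\psi_d$ on $\R^s$, and a constant $D$, with
the following properties.
\begin{enumerate}
\item[(a)] Each $c\in\cC$ is generated by vectors $v_{c1},\dots,v_{cd}$
which are part of a basis of $\Z^s$, and $y=\sum_i\psi_i(y)v_{ci}$ for
$y\in c$. Two distinct cones meet in a proper face of each.
\item[(b)] $X$ is the union of the sets
$X_c=\{x\in X:\dist(\ell(x),c)\le D\}$.
\item[(c)] No coordinate function changes sign on a cone of $\cC$.
\item[(d)] Call a sequence in $X_c$ a \emph{corner sequence} if
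$\psi_i(\ell)\to\infty$ along it for all $i$. For each $c$ there is a finite
set $\Omega_c$ of homomorphisms $c^\perp\to\R_{>0}$ such that every corner
sequence in $X_c$ has a subsequence along which, for some
$\omega\in\Omega_c$, we have $q^a\to\omega(a)$ for all $a\in c^\perp$.
\end{enumerate}
\end{proposition}

Before the proof we note a consequence of (a). Since the $\psi_i$ are
Lipschitz, $\ell-\sum_i\psi_i(\ell)v_{ci}$ is bounded on $X_c$. Hence, along
any corner sequence in $X_c$,
\begin{equation}\label{eq:zero}
q^b\to0\qquad\text{if $b\in\Z^s$ is $\le0$ on $c$ and $b\notin c^\perp$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{fan}]
Take $\cL$ and $D$ from Lemma \ref{amoeba}. For each $L\in\cL$, choose a
basis of $L^\perp$, and a set $J_L$ of $d$ coordinates which are independent
on $L$. For each basis vector $a$, the function $q^a$ and the $q_k$ with
$k\in J_L$ satisfy a nonzero relation on $X$. We write it as
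\begin{equation}\label{eq:rel}
\sum_{b\in T}q^b\,F_b(q^a)=0,
\end{equation}
where $T=T_{L,a}$ is a nonempty finite set of exponents supported on $J_L$,
and the $F_b$ are nonzero polynomials in one variable. Distinct elements of
$T$ define distinct linear forms on $L$.

Consider the coordinate hyperplanes, the kernels of the chosen vectors $a$,
and the kernels of the differences of distinct elements of each $T_{L,a}$.
They cut $\R^s$ into a complete rational fan. Refine it to a fan $\Sigma_0$
in which every cone is generated by part of a basis of $\Z^s$
\cite[Thm.~11.1.9]{CLS}. Each $L\in\cL$ is a union of cones of $\Sigma_0$.

For a nonzero cone $\tau$ of $\Sigma_0$, let $v_\tau$ be the sum of its
primitive generators, and call $\dim\tau$ the \emph{colour} of $v_\tau$. The
barycentric subdivision $\Sigma$ of $\Sigma_0$ has one cone for each chain
$\tau_1\subsetneq\dots\subsetneq\tau_j$, generated by
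$v_{\tau_1},\dots,v_{\tau_j}$. These vectors are again part of a basis of
$\Z^s$. Let $\psi_i$ be the function which is linear on each cone of
$\Sigma$, equals $1$ on the $v_\tau$ of colour $i$, and equals $0$ on the
others. It is nonnegative and Lipschitz.

Let $\cC$ be the set of $d$-dimensional cones of $\Sigma$ contained in some
$L\in\cL$. Their union is the union of the members of $\cL$. The chain
defining such a cone lies in $L$, so the cone has exactly one generator
$v_{ci}$ of each colour $i=1,\dots,d$. This gives (a), (b) and (c).

For (d), let $c\subset L$, so that $c^\perp=L^\perp$, and let $a$ be one of
the chosen basis vectors. On $X_c$ we have $q^a\asymp1$. As functions on
$c$, the elements of $T_{L,a}$ are distinct and totally ordered; let $b_0$
be the largest. Divide \eqref{eq:rel} by $q^{b_0}$. By \eqref{eq:zero},
$F_{b_0}(q^a)\to0$ along every corner sequence in $X_c$. So along a
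subsequence each of these $q^a$ converges to a positive root of the
corresponding $F_{b_0}$. This leaves finitely many possibilities for
$\omega$.
\end{proof}

\section{Separation with $d$ square roots}\label{sec:d}

From now on $A$ and $B$ are as in Theorem \ref{upper}, and $X=A\cup B$. We
may assume that both are nonempty. All estimates are on $X$, unless a subset
is named. We begin by showing that square roots are only needed up to
bounded factors.

\begin{lemma}\label{rough}
There are polynomials $p_1,\dots,p_s$, with $s\ge d$, which have the
following property. If $\lambda_k$ are positive functions on $X$ with
$\lambda_k\asymp(1+p_k^2)^{-1/2}$, then some real polynomial in
$p_1\lambda_1,\dots,p_s\lambda_s$ is $\ge1$ on $A$ and $\le-1$ on $B$.
\end{lemma}

\begin{proof}
By the finiteness theorem \cite[Thm.~2.7.2]{BCR}, $A$ is a finite union of
sets $\{p_k\ge0\text{ for all }k\in J\}$, where $J$ runs over a family of
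nonempty subsets of $\{1,\dots,s\}$. Repeating a polynomial if necessary, we
may take $s\ge d$. Define
\[
\mu(u_1,\dots,u_s)=\max_J\,\min_{k\in J}\,u_k ,
\]
so that $\mu(p)\ge0$ on $A$ and $\mu(p)<0$ on $B$. The function $1/\mu(p)$
is continuous and semialgebraic on the closed set $B$. So its absolute value
is bounded there by a polynomial $C(1+|x|^2)^e$ \cite[Prop.~2.6.2]{BCR}.
Multiplying every $p_k$ by this polynomial, we may assume that
$\mu(p)\le-1$ on $B$.

The map $u=(p_k\lambda_k)_k$ is bounded on $X$. There is an $\eps>0$ such
that $p_k\lambda_k\le-4\eps$ wherever $p_k\le-1$. Hence $\mu(u)\ge0$ on $A$
and $\mu(u)\le-4\eps$ on $B$. Now take a polynomial which approximates
$2+\mu/\eps$ to within $1$ on a cube containing $u(X)$.
\end{proof}

We fix these $p_k$ and apply Proposition \ref{fan} to them. For $c\in\cC$,
write $v_{cik}$ for the $k$-th coordinate of $v_{ci}$. Choose
$a_{ci}\in\Z^s$ with $\langle a_{ci},v_{cj}\rangle=\delta_{ij}$, and a finite
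set $\Delta_c\subset\Z^s$ such that
\[
c=\{y\in\R^s:\langle b,y\rangle\le0\text{ for all }b\in\Delta_c\}.
\]
We shall use Hoffman's inequality \cite{Ho}, valid for any cone $c$ defined
in this way by a finite set $\Delta_c$:
\begin{equation}\label{eq:hoffman}
\dist(y,c)\lesssim\max\bigl(0,\ \max_{b\in\Delta_c}\langle b,y\rangle\bigr)
\qquad(y\in\R^s).
\end{equation}
For a positive integer $N$, define the cutoff functions
\[
\theta_c=\Bigl(1+\sum_{b\in\Delta_c}q^b\Bigr)^{-N}.
\]

\begin{lemma}\label{cutoff}
Let $\varphi$ and $\varphi_c$ $(c\in\cC)$ be Lipschitz functions on $\R^s$,
with $\varphi_c=\varphi$ on $c$. For every sufficiently large $N$,
\[
\theta_c\exp\varphi_c(\ell)\le\exp\bigl(\varphi(\ell)-\dist(\ell,c)\bigr)
\quad\text{and}\quad
\sum_c\theta_c\exp\varphi_c(\ell)\asymp\exp\varphi(\ell).
\]
\end{lemma}

\begin{proof}
We have $|\varphi_c-\varphi|\le C\dist(\cdot,c)$ for some $C$. By
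\eqref{eq:hoffman}, $\theta_c\le\exp(-N\delta\dist(\ell,c))$ for some
$\delta>0$ independent of $N$. The first inequality follows once
$N\delta\ge C+1$, and it bounds the sum from above. On $X_c$ we have
$\theta_c\asymp1$, and $\varphi_c(\ell)-\varphi(\ell)$ is bounded. As the
$X_c$ cover $X$, this bounds the sum from below.
\end{proof}

By Proposition \ref{fan}(a), the lemma applies to each of the families
\begin{align*}
\varphi(y)&=\psi_i(y), & \varphi_c(y)&=\langle a_{ci},y\rangle
&&(1\le i\le d),\\
\varphi(y)&=\tfrac12y_k, & \varphi_c(y)&=\tfr{1}{2}\sum\nolimits_iv_{cik}\psi_i(y)
&&(1\le k\le s).
\end{align*}
We fix one $N$ which works for all of them, and define
\[
G_i=\sum_c\theta_c\,q^{a_{ci}},\qquad t_i=\sqrt{G_i},\qquad
u_{ck}=\frac{p_k}{q_k}\,\theta_c\prod_{i=1}^dt_i^{\,v_{cik}} .
\]
The first $d$ families give
\begin{equation}\label{eq:t}
t_i\asymp\exp\bigl(\tfrac12\psi_i(\ell)\bigr).
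\end{equation}
Substituting this in the remaining families, we obtain
\begin{equation}\label{eq:u}
|u_{ck}|\lesssim\exp(-\dist(\ell,c)),\qquad
\sum_cu_{ck}=p_k\lambda_k\quad\text{with}\quad\lambda_k\asymp q_k^{-1/2}.
\end{equation}

Let $\cR$ be the ring of quotients of a polynomial by a polynomial which is
strictly positive on $\R^n$. Let $\cP\subset\cR$ be the set of quotients of
two nonzero polynomials in $q_1,\dots,q_s$ with nonnegative integer
coefficients. It is closed under sums, products and inverses, so it contains
the $\theta_c$ and the $G_i$.

Write $\cE_0$ and $\cE_1$ for the $\cR$-modules of functions spanned by the
monomials $t^\nu$, $\nu\in\Z^d$, with $\sum\nu_i$ even and odd respectively.
Then $\cE_i\cE_j\subset\cE_{i+j}$, with indices taken modulo $2$. Since
$t_i^2=G_i$ is a unit of $\cR$, we have
\begin{equation}\label{eq:even}
\cE_0=\cR[t_1t_d,\dots,t_{d-1}t_d].
\end{equation}

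\begin{proposition}\label{droots}
There are $f_0\in\cE_0$ and $f_1\in\cE_1$, both real polynomials in the
$u_{ck}$, such that $f_0+f_1\ge1$ on $A$ and $f_0+f_1\le-1$ on $B$.
\end{proposition}

\begin{proof}
By Lemma \ref{rough} and \eqref{eq:u}, some real polynomial in the $u_{ck}$
satisfies these inequalities. Each $u_{ck}$ lies in $\cE_0$ or in $\cE_1$,
and hence so does each monomial in them.
\end{proof}

\section{Separation with $d-1$ square roots}\label{sec:d-1}

In view of \eqref{eq:even}, it remains to find a separating function in
$\cE_0$. For this we introduce the positive function
\[
h=\frac1{t_1}+\dots+\frac1{t_d}\ \in\ \cE_1 .
\]
By \eqref{eq:t}, $h$ is bounded on $X$, and a sequence in $X_c$ is a corner
sequence exactly when $h\to0$ along it.

\begin{proposition}\label{finite}
The closure $Z$ of the image of $(f_0,f_1,h):X\to\R^3$ is compact and
semialgebraic. Only finitely many of its points have third coordinate $0$.
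\end{proposition}

\begin{proof}
The three functions are semialgebraic, and they are bounded by \eqref{eq:t}
and \eqref{eq:u}. This proves the first assertion.

Consider a sequence in $X$ along which $h\to0$. After passing to a
subsequence, it is a corner sequence in one $X_c$, the sign of each $p_k$ is
constant, and $q^a\to\omega(a)$ for all $a\in c^\perp$, where
$\omega\in\Omega_c$. Call the cone $c$, the signs and $\omega$ the
\emph{type} of the sequence. There are finitely many types. As $f_0$ and
$f_1$ are polynomials in the $u_{c'k}$, it suffices to show that each
$u_{c'k}$ has a limit which depends only on the type.

First let $c'\ne c$. Then $\dist(\ell,c')\to\infty$. If not, apply
\eqref{eq:hoffman} to the cone $c\cap c'$, which is defined by
$\Delta_c\cup\Delta_{c'}$. We find that $\dist(\ell,c\cap c')$ is bounded
along a subsequence. But some $\psi_i$ vanishes on this proper face of $c$,
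which contradicts $\psi_i(\ell)\to\infty$. By \eqref{eq:u}, it follows that
$u_{c'k}\to0$.

For $c'=c$, we put $a=\sum_iv_{cik}a_{ci}-\delta_k$, where $\delta_k$ is the
$k$-th basis vector of $\Z^s$. Then $a\in c^\perp$, and
\[
u_{ck}=\frac{p_k}{\sqrt{q_k}}\cdot q^{a/2}\cdot\theta_c\cdot
\prod_{i=1}^d\bigl(G_i\,q^{-a_{ci}}\bigr)^{v_{cik}/2}.
\]
We examine the factors in turn.

The absolute value of the first is $(1-q_k^{-1})^{1/2}$, and its sign is
part of the type. If $\delta_k\in c^\perp$ then $q_k\to\omega(\delta_k)$.
Otherwise Proposition \ref{fan}(c) and \eqref{eq:zero} show that $q_k$ tends
to $0$ or to $\infty$, and only the latter is possible as $q_k\ge1$.

The second factor tends to $\omega(a)^{1/2}$.

For $b\in\Delta_c$, the monomial $q^b$ tends to $\omega(b)$ if
$b\in c^\perp$, and to $0$ otherwise, by \eqref{eq:zero}. So $\theta_c$ has
a positive limit determined by the type.

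Finally, $\psi_i(\ell)-\langle a_{ci},\ell\rangle$ is bounded on $X_c$. By
Lemma \ref{cutoff}, we therefore have on $X_c$
\[
0\le G_i\,q^{-a_{ci}}-\theta_c\lesssim\sum_{c'\ne c}\exp(-\dist(\ell,c')).
\]
The right side tends to $0$, so $G_i\,q^{-a_{ci}}$ has the same positive
limit as $\theta_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $Z_+$ and $Z_-$ be the closures of the images of $A$ and $B$ under
$(f_0,f_1,h)$. They are disjoint by Proposition \ref{droots}, and by
Proposition \ref{finite} they satisfy the hypotheses of Lemma \ref{sym}.
Since $h>0$ on $X$, that lemma gives a real polynomial in
\[
f_0,\qquad f_1^2,\qquad f_1h,\qquad h^2
\]
which separates $A$ and $B$. These four functions belong to $\cE_0$.

For $i<d$, write $G_iG_d\in\cP$ as $U_i/W_i$, where $U_i$ and $W_i$ are
nonzero polynomials in the $q_k=1+p_k^2$ with nonnegative integer
coefficients. Then $Q_i=U_iW_i$ is $1$ plus a sum of squares, and
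$t_it_d=\sqrt{Q_i}/W_i$. By \eqref{eq:even}, our separating function lies in
$\cR[\sqrt{Q_1},\dots,\sqrt{Q_{d-1}}]$. Multiplying it by a positive common
denominator puts it in the required form.
\end{proof}

\begin{remark}
The function obtained is a Nash function on all of $\R^n$. Its degree over
$\R(x_1,\dots,x_n)$ is at most $2^{d-1}$, whatever the value of $n$.
\end{remark}

\appendix
\section{Separation by invariant polynomials}\label{app}

This appendix supplies the lemma used in Section \ref{sec:d-1}. Let
$(\alpha,\beta,\eta)$ be the coordinates on $\R^3$, and let $\iota$ be the
involution $(\alpha,\beta,\eta)\mapsto(\alpha,-\beta,-\eta)$. By an
\emph{invariant polynomial} we mean a real polynomial in the components of
\[
\pi=(\alpha,\ \beta^2,\ \beta\eta,\ \eta^2).
\]
The nonempty fibres of $\pi$ are the orbits of $\iota$.

\begin{lemma}\label{sym}
Let $Z_+$ and $Z_-$ be disjoint compact semialgebraic subsets of
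$\{\eta\ge0\}$, whose union $Z$ meets $\{\eta=0\}$ in a finite set $S$. Then
some invariant polynomial is positive on $Z_+\setminus S$ and negative on
$Z_-\setminus S$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the continuous function on $Z$ equal to $\pm1$ on $Z_\pm$.
For each orbit $O=\{(\alpha_0,\pm\beta_0,0)\}$ which meets $S$, the invariant
polynomial
\[
w_O=(\alpha-\alpha_0)^2+(\beta^2-\beta_0^2)^2+\eta^2
\]
is nonnegative and vanishes exactly on $O$. Put $w=\prod_Ow_O$. On $Z$, the
function $w$ vanishes wherever $\eta$ does. By \L ojasiewicz's inequality
\cite[Cor.~2.6.7]{BCR}, there are an integer $e\ge1$ and $C>0$ with
\begin{equation}\label{eq:loj}
w^e\le C\eta\qquad\text{on }Z.
\end{equation}

We first separate near $S$. If $\kappa$ is constant on $O\cap Z$, let $g_O$
be this constant. Otherwise $\beta_0\ne0$, and we may assume that
$(\alpha_0,\beta_0,0)\in Z_+$ and $(\alpha_0,-\beta_0,0)\in Z_-$; we then
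put $g_O=\beta_0\beta\eta$. In both cases $\kappa g_O$ is at least a
positive multiple of $\eta$ on a neighbourhood of $O\cap Z$ in $Z$. Set
\[
F_0=\sum_Og_O\prod_{O'\ne O}w_{O'}^{\,e+1}.
\]
Near $O\cap Z$ we have $w_{O'}\asymp1$ for $O'\neq O$. By \eqref{eq:loj},
every term of $F_0$ other than the one indexed by $O$ is there bounded in
absolute value by a multiple of $w_O\,\eta$. Since $w_O$ vanishes on $O$,
there are $\delta>0$ and an open neighbourhood $U$ of $S$ in $Z$ such that
$\kappa F_0\ge\delta\eta$ on $U$. (If $S$ is empty, take $w=1$, $F_0=0$,
$U=\emptyset$ and $\delta=1$.)

On the compact set $Z\setminus U$, both $\eta$ and $w$ are positive. So for
some constant $M>0$ we have
\[
\kappa F_0+Mw^e\eta\ge\delta\eta\qquad\text{on all of }Z.
\]
Two distinct points of $Z$ with the same image under $\pi$ both have
$\eta=0$. As $Z$ is compact, $\kappa\eta$ therefore descends to a continuous
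function on $\pi(Z)$. By the Weierstrass theorem, there is an invariant
polynomial $F_1$ with $|F_1-M\kappa\eta|\le\delta/(2C)$ on $Z$. Using
\eqref{eq:loj} once more, we see that $F=F_0+w^eF_1$ satisfies
\[
\kappa F\ \ge\ \delta\eta-\frac{\delta}{2C}\,w^e\ \ge\ \frac{\delta}{2}\,\eta
\qquad\text{on }Z .\qedhere
\]
\end{proof}

\end{document}
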